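\documentclass[letterpaper, DIV=13]{scrartcl}

\usepackage{amssymb, amsthm, mathtools, bbm}
\usepackage[square,sort,comma,numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vM}{\mathbf{M}}
\newcommand{\vS}{\mathbf{S}}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title{The Free Energy of Quantum Mean-Field Models \\ in a Random Field: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
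\maketitle

\minisec{Abstract}
We give a short and elementary proof of Manai's variational formula for the free energy of a quantum mean-field spin system in a random external field. It covers every continuous symbol and every integrable field, and it gives convergence almost surely and in $L^1$. By compactness, the symbol lies below the maximum of finitely many affine functions, each of which has nearly the claimed pressure. A partition of unity and Jensen's inequality then bound the partition function by a finite sum of non-interacting ones. Neither a fluctuation estimate for the interacting Gibbs state nor the solution of an auxiliary interacting model is needed.

\section{Introduction}\label{sec:intro}

The free energy of a classical mean-field model, with or without a random field, follows from Varadhan's lemma and the large deviations of independent spins \cite{DZ98}. For quantum spins this argument is not available as it stands, since the components of the magnetization commute neither with each other nor with the field. Permutation invariant models can be solved by the Berezin--Lieb inequalities \cite{Ber72, Lieb73, MW23} or by the quantum de Finetti theorem \cite{FSV80, PRV89, RW89}, and Dorlas \cite{Dor25} has given a proof by Trotter's formula and path-space large deviations. Translation invariant short-range interactions were added in \cite{HMOP07, DMNR10}. Site-dependent parameters were treated by Raggio and Werner \cite{RW91}, whose operator-algebraic variational principle for inhomogeneous mean-field systems is a close precursor of the result discussed here. There are also information-theoretic product-state approximations for dense Hamiltonians without any symmetry \cite{BH13, Ber22}.

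Manai \cite{Man25} proved an explicit formula for the free energy with an arbitrary continuous symbol and an integrable random field. His lower bound uses product trial states, and most of his work goes into the upper bound. There he adds a Gaussian field and controls the thermal fluctuations of the magnetization through the Duhamel two-point function. He then solves the negative definite quadratic models, rewrites their pressure by convex duality, and compares a polynomial model with them by means of a quadratic penalty. A quantitative form of Duffield's theorem finally gives access to continuous symbols.

The purpose of this paper is to replace these steps by a direct comparison with independent spins. The definition of the Legendre transform provides finitely many affine functions whose maximum dominates the symbol. They define non-interacting Hamiltonians $A_1,\dots,A_k$, and a partition of unity turns the pointwise bound into an operator inequality for the full Hamiltonian,
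\begin{equation*}
 H \leq \sum_{j=1}^k K_j A_j K_j + o(N), \qquad \sum_{j=1}^k K_j^2 = \one .
\end{equation*}
Jensen's inequality gives $\tr e^H \leq e^{o(N)} \sum_j \tr e^{A_j}$, which is already the sharp upper bound.

The ingredients are familiar, and our contribution is their combination. The finite covering is that of the classical large deviation upper bound on compact sets \cite[Section~4.5]{DZ98}. The operator inequality is a form of IMS localization \cite{CFKS87}, and comparison with linearized models is the idea of the approximating Hamiltonian method \cite{BBZKT84}. The closest argument we know is due to Hainzl and Panza \cite{HP26}, who combine these last two ideas to estimate the ground state energy of the reduced BCS Hamiltonian. Our lower bound is essentially that of \cite{Man25}.

We now describe the model. On $\mathcal{H}_N = (\cc^2)^{\otimes N}$, let $\vS(n)$ be the spin vector $\vs = \frac12(\sigma_x,\sigma_y,\sigma_z)$ acting on the $n$-th factor, where $\sigma_\mu$ are the Pauli matrices. The total spin and the magnetization are
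\begin{equation*}
 \vS = \sum_{n=1}^N \vS(n), \qquad \vM = \frac{2}{N}\, \vS ,
\end{equation*}
so that $\|M_\mu\| = 1$ for $\mu = x,y,z$. Let $B$ be the closed unit ball of $\rr^3$ and $C(B)$ the space of real continuous functions on it. To a symbol $V \in C(B)$ belongs a mean-field Hamiltonian $H_V$. For a polynomial this is $N V(\vM)$, with every monomial averaged over the orderings of its factors. The general definition is given in Section~\ref{sec:model}. Let further $\vb(1), \vb(2), \dots$ be independent copies of a random vector $\fb \in \rr^3$. The Hamiltonian and its pressure are
\begin{equation}
 H_{V,\fb} = H_V + H_\fb, \qquad H_\fb = 2 \sum_{n=1}^N \vb(n) \cdot \vS(n), \qquad p_N(V,\fb) = \frac1N \log \tr e^{H_{V,\fb}} .
\end{equation}
The sign and the inverse temperature are absorbed in $V$ and $\fb$. With $\lambda(\vu) = \log (2 \cosh |\vu|)$, we put
\begin{equation}
 \Lambda_\fb(\vh) = \E\, \lambda(\fb + \vh), \qquad \Lambda_\fb^*(\vm) = \sup_{\vh \in \rr^3} \big( \vh \cdot \vm - \Lambda_\fb(\vh) \big).
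\end{equation}
The result to be proved is \cite[Theorem~1.1]{Man25}.

\begin{theorem}[Manai]\label{thm:main}
Let $V \in C(B)$, let $H_V$ satisfy Assumption~\ref{ass:symbol}, and suppose that $\E|\fb| < \infty$. Then
\begin{equation}\label{eq:main}
 \lim_{N \to \infty} p_N(V,\fb) = p(V,\fb) := \sup_{\vm \in B} \big( V(\vm) - \Lambda_\fb^*(\vm) \big)
\end{equation}
almost surely and in $L^1$. In particular, $\E[p_N(V,\fb)] \to p(V,\fb)$.
\end{theorem}

The proof occupies Section~\ref{sec:proof}. Three remarks are in order.
\begin{enumerate}
 \item Since $|\vu| \leq \lambda(\vu) \leq |\vu| + \log 2$, the function $\Lambda_\fb$ is finite and
 \begin{equation}\label{eq:growth}
  \Lambda_\fb(\vh) \geq \max\{ 0,\ |\vh| - \E|\fb| \}.
 \end{equation}
 Hence $-\Lambda_\fb(\mathbf{0}) \leq \Lambda_\fb^* \leq \E|\fb|$ on $B$, and $p(V,\fb)$ is finite.

 \item As in \cite{Man25}, almost sure convergence refers to one sequence of fields that serves for all $N$. Drawing new, independent fields for each $N$ does not affect convergence in $L^1$. Almost sure convergence would then require $\E|\fb|^2 < \infty$ already for $H_V = 0$, by Erd\H{o}s's converse to the Hsu--Robbins theorem \cite{Erd49}. Under that condition our proof applies, with the Hsu--Robbins theorem in place of the strong law of large numbers.

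 \item The upper bound uses the form of $H_\fb$ only through the estimates $\|H_\fb\| = O(N)$ and $\|[H_\fb, M_\mu]\| = o(N)$ and the limiting pressures of $H_\fb + N \vh \cdot \vM$. It therefore applies to any other Hamiltonian for which these are available.
\end{enumerate}

\section{Coherent States and Continuous Symbols}\label{sec:model}

The space $\mathcal{H}_N$ is an orthogonal sum of irreducible subspaces for the total spin. We label them by $(J,\alpha)$, where $J \leq N/2$ is the spin and $\alpha$ counts multiplicity. Each is a copy of $\cc^{2J+1}$ on which $\sum_\mu S_\mu^2 = J(J+1)$. For $\ve \in S^2$, the Bloch coherent state $|\ve\rangle$ in such a block is the unit vector of maximal spin in the direction $\ve$, which is unique up to a phase. Let $\nu_J$ be the uniform measure on $S^2$ of total mass $2J+1$. We need only the two standard identities \cite{Lieb73}
\begin{equation}\label{eq:coherent}
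 (\ve \cdot \vS)\, |\ve\rangle = J\, |\ve\rangle, \qquad \int |\ve\rangle\langle \ve| \, d\nu_J(\ve) = \one .
\end{equation}
The first is the definition. The second follows from Schur's lemma, as the integral commutes with rotations and has trace $2J+1$. The operator with upper symbol $f \in C(B)$ is
\begin{equation}\label{eq:T}
 T_N(f) = \bigoplus_{J,\alpha} \int f\Big( \frac{2J}{N}\, \ve \Big)\, |\ve\rangle\langle \ve| \, d\nu_J(\ve).
\end{equation}
The map $T_N$ is linear, $T_N(1) = \one$, and $T_N(f) \geq 0$ whenever $f \geq 0$. Consequently $\|T_N(f)\| \leq \|f\|_\infty$.

\begin{assumption}\label{ass:symbol}
The operators $H_V$ on $\mathcal{H}_N$ are deterministic and self-adjoint, and
\begin{equation*}
 \| H_V - N\, T_N(V) \| = o(N).
\end{equation*}
\end{assumption}

This is \cite[Assumption~2.1]{Man25}, except that we do not ask $H_V$ to be block diagonal. The next lemma is the only semiclassical estimate we use. It is a crude version of Duffield's theorem \cite{Duf90, MW23}, and its second bound shows that the polynomial models satisfy Assumption~\ref{ass:symbol}. Inside $T_N$, we write $m_\mu$ for the coordinate functions on $B$.

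\begin{lemma}\label{lem:symbol}
For $f \in C(B)$ and $\mu, \mu_1, \dots, \mu_d \in \{x,y,z\}$,
\begin{align}
 \| T_N(f) M_\mu - T_N(f m_\mu) \| &\leq \sqrt{2/N}\; \|f\|_\infty , \label{eq:mult} \\
 \| M_{\mu_1} \cdots M_{\mu_d} - T_N(m_{\mu_1} \cdots m_{\mu_d}) \| &\leq d\, \sqrt{2/N} . \label{eq:monomial}
\end{align}
\end{lemma}

\begin{proof}
All operators involved are block diagonal, so let $\phi, \psi$ be unit vectors in one block of spin $J$. Expanding the square and using both identities in \eqref{eq:coherent}, we find
\begin{equation*}
 \int \sum_\mu \big| \langle \ve | (S_\mu - J e_\mu) \psi \rangle \big|^2 d\nu_J
 = \int \Big( \sum_\mu | \langle \ve | S_\mu \psi \rangle |^2 - J^2 |\langle \ve | \psi \rangle|^2 \Big) d\nu_J
 = J(J+1) - J^2 = J .
\end{equation*}
The Cauchy--Schwarz inequality therefore gives
\begin{align*}
 \big| \langle \phi | \big( T_N(f) M_\mu - T_N(f m_\mu) \big) \psi \rangle \big|
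 &= \frac2N \left| \int f\Big( \frac{2J}{N}\, \ve \Big) \langle \phi | \ve \rangle \langle \ve | (S_\mu - J e_\mu) \psi \rangle \, d\nu_J \right| \\
 &\leq \frac{2 \sqrt{J}}{N}\, \|f\|_\infty .
\end{align*}
Since $J \leq N/2$, this proves \eqref{eq:mult}. The bound \eqref{eq:monomial} follows by induction on $d$, because $T_N(1) = \one$, $\|M_\mu\| = 1$, and monomials are bounded by $1$ on $B$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} via Comparison with Linear Models}\label{sec:proof}

We prove the lower bound in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}. Both compare $H_{V,\fb}$ with the linear Hamiltonians
\begin{equation}\label{eq:linear}
 L(\vh) = H_\fb + N\, \vh \cdot \vM = \sum_{n=1}^N 2 \big( \vb(n) + \vh \big) \cdot \vS(n), \qquad \vh \in \rr^3 ,
\end{equation}
whose Gibbs states $\langle X \rangle_\vh = \tr (X e^{L(\vh)}) / \tr e^{L(\vh)}$ are product states. The matrix $2 \vu \cdot \vs$ has eigenvalues $\pm|\vu|$. Thus $\log \tr e^{2 \vu \cdot \vs} = \lambda(\vu)$, and the mean of $2\vs$ in the corresponding Gibbs state is $\nabla \lambda(\vu)$, a vector of length at most one. By dominated convergence, $\Lambda_\fb$ is differentiable with $\nabla \Lambda_\fb(\vh) = \E \nabla \lambda(\fb + \vh)$. For each fixed $\vh$, the strong law of large numbers now gives, almost surely,
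\begin{equation}\label{eq:lln}
 \frac1N \log \tr e^{L(\vh)} \to \Lambda_\fb(\vh), \qquad
 \langle \vM \rangle_\vh \to \nabla \Lambda_\fb(\vh), \qquad
 \bar b_N := \frac1N \sum_{n=1}^N |\vb(n)| \to \E|\fb| .
\end{equation}
We use \eqref{eq:lln} for only countably many deterministic $\vh$, and argue for a fixed realization of the field for which these limits hold. Error terms may depend on that realization. For operators they are meant in norm.

\subsection{Lower Bound by Product States}\label{sec:lower}

\begin{proposition}\label{prop:lower}
Under the hypotheses of Theorem~\ref{thm:main}, $\liminf_{N} p_N(V,\fb) \geq p(V,\fb)$ almost surely.
\end{proposition}

We use the Peierls--Bogoliubov inequality for self-adjoint matrices $L$ and $X$,
\begin{equation}\label{eq:PB}
 \log \tr e^{L+X} \geq \log \tr e^{L} + \frac{\tr (X e^L)}{\tr e^L} ,
\end{equation}
whose proof is recalled in the appendix.

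\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $|\vu| < 1$. By \eqref{eq:growth}, the supremum defining $\Lambda_\fb^*(\vu)$ is attained at some $\vh$, and there $\nabla \Lambda_\fb(\vh) = \vu$. In the product state $\langle \cdot \rangle_\vh$, each $M_\mu$ has variance at most $1/N$, and its mean tends to $u_\mu$ by \eqref{eq:lln}. For $g(\vm) = |\vm - \vu|^2$, the bound \eqref{eq:monomial} thus yields
\begin{equation*}
 \langle T_N(g) \rangle_\vh = \sum_\mu \big\langle (M_\mu - u_\mu)^2 \big\rangle_\vh + o(1) \to 0 .
\end{equation*}
For every $\varepsilon > 0$ there is a constant $C$ with $|V - V(\vu)| \leq \varepsilon + C g$ on $B$. As $T_N$ preserves order, it follows that $\langle T_N(V) \rangle_\vh \to V(\vu)$. Now \eqref{eq:PB} and Assumption~\ref{ass:symbol} give
\begin{equation*}
 p_N(V,\fb) \geq \frac1N \log \tr e^{L(\vh)} + \Big\langle \frac{H_V}{N} - \vh \cdot \vM \Big\rangle_{\vh}
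 \to \Lambda_\fb(\vh) + V(\vu) - \vh \cdot \vu = V(\vu) - \Lambda_\fb^*(\vu).
\end{equation*}
Finally, $\Lambda_\fb \geq 0$ implies $\Lambda_\fb^*(t \vm) \leq t \Lambda_\fb^*(\vm)$ for $0 < t < 1$. Letting $t \uparrow 1$, we see that $V - \Lambda_\fb^*$ has the same supremum on the open ball as on $B$. It remains to let $\vu$ run through a maximizing sequence.
\end{proof}

\subsection{Upper Bound by a Partition of Unity}\label{sec:upper}

\begin{proposition}\label{prop:upper}
Under the hypotheses of Theorem~\ref{thm:main}, $\limsup_{N} p_N(V,\fb) \leq p(V,\fb)$ almost surely.
\end{proposition}

We need two lemmas. The first is a weak form of Jensen's trace inequality \cite{BK90, HP03}. Its short proof is included in the appendix.

\begin{lemma}\label{lem:jensen}
Let $H$, $A_1, \dots, A_k$ and $K_1, \dots, K_k$ be self-adjoint matrices with $\sum_j K_j^2 = \one$ and $H \leq \sum_j K_j A_j K_j$. Then $\tr e^H \leq \sum_j \tr e^{A_j}$.
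\end{lemma}

The second shows that localizing the magnetization costs only $o(N)$ in energy.

\begin{lemma}\label{lem:comm}
Let $L_N$ be operators on $\mathcal{H}_N$ with $\|L_N\| = O(N)$ and $\|[L_N, M_\mu]\| = o(N)$ for $\mu = x,y,z$. Then $\|[L_N, T_N(f)^{1/2}]\| = o(N)$ for every nonnegative $f \in C(B)$.
\end{lemma}

\begin{proof}
Let $\mathcal{A}$ be the set of bounded sequences of operators $X_N$ on $\mathcal{H}_N$ with $\|[L_N, X_N]\| = o(N)$. By the Leibniz rule, $\mathcal{A}$ is a unital algebra. Since $\|[L_N, X_N]\| \leq C N \|X_N\|$, it contains all sequences tending to zero and is closed in the norm $\sup_N \|X_N\|$. It contains $M_x, M_y, M_z$, and hence by \eqref{eq:monomial} it contains $T_N(P)$ for every polynomial $P$. Approximating $f$ uniformly by polynomials gives $T_N(f) \in \mathcal{A}$. Approximating the square root uniformly by polynomials on $[0, \|f\|_\infty]$ gives $T_N(f)^{1/2} \in \mathcal{A}$.
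\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix $q > p(V,\fb)$. Every $\vm \in B$ satisfies $V(\vm) < q + \Lambda_\fb^*(\vm)$, so there is an $\vh$ with $V(\vm) < q + \vh \cdot \vm - \Lambda_\fb(\vh)$. This inequality persists in a neighborhood of $\vm$. By compactness, there are deterministic vectors $\vh_1, \dots, \vh_k$ such that
\begin{equation*}
 V < \max_{j} \ell_j \quad \text{on } B, \qquad \ell_j(\vm) := q + \vh_j \cdot \vm - \Lambda_\fb(\vh_j).
\end{equation*}
The functions $f_j = (\ell_j - V)_+ / \sum_i (\ell_i - V)_+$ are therefore continuous and nonnegative, and
\begin{equation}\label{eq:partition}
 \sum_j f_j = 1, \qquad V \leq \sum_j f_j \ell_j .
\end{equation}
Define
\begin{equation*}
 K_j = T_N(f_j)^{1/2}, \qquad A_j = H_\fb + N \ell_j(\vM) = L(\vh_j) + N \big( q - \Lambda_\fb(\vh_j) \big) \one .
\end{equation*}
Then $\sum_j K_j^2 = \one$, and $\frac1N \log \tr e^{A_j} \to q$ for each $j$ by \eqref{eq:lln}. Because spins at different sites commute, \eqref{eq:linear} gives
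\begin{equation*}
 \|L(\vh_j)\| \leq N \big( \bar b_N + |\vh_j| \big), \qquad \|[L(\vh_j), M_\mu]\| \leq 2 \big( \bar b_N + |\vh_j| \big).
\end{equation*}
The sequence $\bar b_N$ is bounded, so Lemma~\ref{lem:comm} shows that $\|[A_j, K_j]\| = o(N)$. Using this and then \eqref{eq:mult}, we obtain
\begin{equation*}
 \sum_j K_j A_j K_j = \sum_j T_N(f_j) \big( H_\fb + N \ell_j(\vM) \big) + o(N) = H_\fb + N\, T_N\Big( \sum_j f_j \ell_j \Big) + o(N).
\end{equation*}
The last error term is self-adjoint, being a difference of self-adjoint operators. By \eqref{eq:partition}, the positivity of $T_N$ and Assumption~\ref{ass:symbol}, there are thus numbers $\delta_N \to 0$ with
\begin{equation*}
 H_{V,\fb} - N \delta_N \one \leq \sum_j K_j A_j K_j .
\end{equation*}
Since $k$ does not depend on $N$, Lemma~\ref{lem:jensen} yields
\begin{equation*}
 p_N(V,\fb) \leq \delta_N + \frac1N \log \sum_{j=1}^k \tr e^{A_j} \to q .
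\end{equation*}
Letting $q$ decrease to $p(V,\fb)$ along a sequence proves the claim.
\end{proof}

\subsection{Conclusion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:lower} and~\ref{prop:upper} give almost sure convergence. Moreover,
\begin{equation*}
 |p_N(V,\fb)| \leq \log 2 + \frac1N \|H_{V,\fb}\| \leq C + \bar b_N
\end{equation*}
with a deterministic constant $C$. As averages of identically distributed integrable random variables, the $\bar b_N$ are uniformly integrable. Hence so are the pressures, and the convergence also holds in $L^1$.
\end{proof}

\appendix

\section{Proofs of the Trace Inequalities}

The two trace inequalities used above are standard. Both follow from
\begin{equation}\label{eq:scalar}
 e^{\langle \psi | A \psi \rangle} \leq \langle \psi | e^{A} \psi \rangle \qquad \text{for } A = A^*,\ \|\psi\| = 1,
\end{equation}
which is Jensen's inequality for the spectral measure of $A$ in the vector $\psi$.

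\begin{proof}[Proof of \eqref{eq:PB}]
Let $(\psi_i)$ be an orthonormal eigenbasis of $L$ with eigenvalues $E_i$. By \eqref{eq:scalar}, $\tr e^{L+X} \geq \sum_i e^{E_i} e^{\langle \psi_i | X \psi_i \rangle}$. Now apply Jensen's inequality with the weights $e^{E_i} / \tr e^L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:jensen}]
Let $\psi$ be a normalized eigenvector of $H$. We apply \eqref{eq:scalar} to the matrix $\bigoplus_j A_j$ and the unit vector $\bigoplus_j K_j \psi$ and get
\begin{equation*}
 \langle \psi | e^H \psi \rangle = e^{\langle \psi | H \psi \rangle} \leq \exp\Big( \sum_j \langle K_j \psi | A_j K_j \psi \rangle \Big) \leq \sum_j \langle K_j \psi | e^{A_j} K_j \psi \rangle .
\end{equation*}
Summing over an orthonormal eigenbasis gives $\tr e^H \leq \sum_j \tr (K_j^2 e^{A_j})$, and the claim follows from $K_j^2 \leq \one$.
\end{proof}

\end{document}
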